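\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\Haus}{\mathcal H}

\title{A short proof of the characterisation\\ of Carnot rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph*{Abstract}
Antonelli, Le Donne and Merlo characterised the metric measure spaces that are covered, up to a null set, by countably many biLipschitz images of subsets of a Carnot group. Their criteria involve Pansu differentiability, Alberti representations and David Condition. We give a short proof of this theorem.

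The hardest step is to show that independent Alberti representations force a chart to be almost onto at small scales. The original proof uses adapted self-similar tilings, concatenations of curve fragments and a stopping time. We replace these by the minimisation of one continuous function on a compact set, followed by the $5r$-covering lemma.

\tableofcontents

\section{Introduction}

\subsection{Alberti representations and rectifiability}

Lipschitz differentiability spaces, which originate in Cheeger's work \cite{Cheeger}, are the metric measure spaces on which Rademacher's theorem holds in Euclidean charts. In \cite{BateJAMS} Bate proved that on an $n$-dimensional chart the measure decomposes into curve fragments in $n$ independent ways. Such decompositions are called Alberti representations.

In \cite{BateLi} Bate--Li showed that a measure with $n$ independent representations and with positive and finite $n$-densities is $n$-rectifiable. Their proof has two parts. A stopping time on the dyadic cubes of $\R^n$ shows that the image of a small ball under the chart fills most of a ball of comparable radius. This property, which goes back to David \cite{David}, is then used to split the chart into biLipschitz pieces. Bate later found a short proof of the second part \cite{BateNote}. Bate--Weigt \cite{BateWeigt} removed the lower density hypothesis by proving that it holds automatically, so that \cite{BateLi} applies.

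\subsection{Rectifiability modelled on Carnot groups}

Rectifiability with a Carnot group in place of $\R^n$ was introduced by Pauls \cite{Pauls}. In \cite{ALM} Antonelli--Le Donne--Merlo extended the theorem of Bate--Li to this setting. Here the stopping time is much harder to run, because the fragments move only in horizontal directions, while the centres of the subcubes have to be reached accurately. A related but weaker property, the surjectivity of blow-ups, is studied in \cite{GCDavid} for Euclidean targets and in \cite{DavidKinneberg} for Carnot targets.

To our knowledge, the shortest proof of the Carnot theorem available so far is that of \cite{ALM}, with its last implication replaced by \cite{BateNote}.

\subsection{Main result}

A \emph{metric measure space} $(X,d,\mu)$ is a complete separable metric space with a Radon measure. Balls are closed, and we write $B_U(x,r):=U\cap B(x,r)$. Throughout, $\G$ is a Carnot group of homogeneous dimension $Q$ and rank $n_1$, and $|A|:=\Haus^Q(A)$ for $A\subset\G$. A metric space is \emph{biLipschitz $\G$-rectifiable} if $\Haus^Q$-almost all of it is covered by countably many biLipschitz images of Borel subsets of $\G$. We recall two more notions from \cite{ALM}.

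\begin{definition}[Pansu differentiability space]
Let $\HH$ be a Carnot group and let $U\subset X$ be Borel. A \emph{chart} of $U$ is a Borel set $W\subset U$ together with a Lipschitz map $\varphi:U\to\G$, having the following property. For each Lipschitz $f:U\to\HH$ and $\mu$-almost every $x_0\in W$, exactly one homogeneous homomorphism $L:\G\to\HH$ satisfies
\begin{equation}\label{eq:diff}
d_\HH\big(f(x),f(x_0)L(\varphi(x_0)^{-1}\varphi(x))\big)=o(d(x,x_0))\qquad\text{as }U\ni x\to x_0.
\end{equation}
We call $(U,d,\mu)$ a \emph{$(\G,\HH)$-differentiability space} if countably many charts cover $\mu$-almost all of $U$.
\end{definition}

\begin{definition}[David Condition]
A Borel set $U\subset X$ satisfies \emph{David Condition} with respect to a Lipschitz map $\varphi:U\to\G$ if, for every $\varepsilon>0$ and $\mu$-almost every $x\in U$, there are rational $\beta,R>0$ with
\[
|B(\varphi(x),\beta r)\cap\varphi(B_U(x,r))|\geq(1-\varepsilon)|B(\varphi(x),\beta r)|\qquad\text{for }0<r<R.
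\]
\end{definition}

We call a countable family of Borel sets \emph{admissible} if it covers $\mu$-almost all of $X$ and each member $U$ satisfies
\begin{equation}\label{eq:density}
0<\liminf_{r\to0}\frac{\mu(B_U(x,r))}{r^Q}\leq\limsup_{r\to0}\frac{\mu(B_U(x,r))}{r^Q}<\infty\qquad\text{for $\mu$-almost every }x\in U.
\end{equation}
The following is \cite[Theorem~1.1]{ALM}. Alberti representations are defined in Section~\ref{sec:alberti}.

\begin{theorem}\label{thm:main}
For a metric measure space $(X,d,\mu)$ the following are equivalent.
\begin{itemize}
\item[(i)] There is a biLipschitz $\G$-rectifiable Borel set $X_0\subset X$ with $\mu(X\setminus X_0)=0$, on which $\mu$ and $\Haus^Q$ are mutually absolutely continuous.
\item[(ii)] For every Carnot group $\HH$ there is an admissible family $\{U_i\}$ such that each $(U_i,d,\mu)$ is a $(\G,\HH)$-differentiability space.
\item[(iii)] The assertion in (ii) holds for some Carnot group $\HH$.
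\item[(iv)] There are an admissible family $\{U_i\}$ and Lipschitz maps $\varphi_i:U_i\to\G$ such that each $\mu\llcorner U_i$ has $n_1$ $\varphi_i$-independent Alberti representations.
\item[(v)] There are an admissible family $\{U_i\}$ of sets of finite $\Haus^Q$-measure and Lipschitz maps $\varphi_i:U_i\to\G$ such that each $U_i$ satisfies David Condition with respect to $\varphi_i$.
\end{itemize}
Moreover, the family in (ii) can be chosen independently of $\HH$.
\end{theorem}

Our wording differs from that of \cite{ALM} in three places.
\begin{itemize}
\item In (i) we discard a $\mu$-null set, which the other items cannot see. If $\Haus^Q\ll\mu$ one may take $X_0=X$.
\item In (iv) the direction of a fragment is that of its non-zero derivative, as in \cite{BateJAMS,BateLi}. This is the property that the proof in \cite{ALM} uses.
\item In (v) the sets have finite $\Haus^Q$-measure, as do the sets constructed in \cite{ALM}.
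\end{itemize}
Section~\ref{sec:examples} shows that the theorem is false without any one of these conventions.

The difficult implication is (iv)$\Rightarrow$(v), which occupies Section~6.1 and the Appendix of \cite{ALM}. Its proof in Section~\ref{sec:david} is the new part of this paper. Let $x$ belong to a compact set $E$ of good points, and let $z$ be close to $\varphi(x)$. We look for a preimage of $z$ by minimising
\[
E\ni y\longmapsto N(\varphi(y)^{-1}z)+\tfrac1{10}\,d(x,y),
\]
where $N$ is comparable to the norm of $\G$ and can always be halved by \emph{one} horizontal step. If the minimiser is not a preimage, one step along a fragment leads to a whole ball on which the function is smaller than its minimum on $E$. This ball misses $E$. Near a density point of $E$ there is little room for such balls, so few points $z$ are omitted.

The tilings of \cite{ALM}, the refinement to narrow cones, the drift estimate, the concatenation of fragments and the stopping time are therefore all unnecessary. For $\G=\R^n$ the argument also replaces the grid construction of \cite{BateLi}.

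Several ideas are borrowed. Bounding the omitted set by disjoint balls that miss the good set is taken from \cite[Section~3]{BateLi}. Penalised minimisation is the usual route to open mapping theorems in variational analysis, see \cite{Ekeland,Ioffe}. The function $N$ is a control-Lyapunov function built from finite-horizon value functions, as in the theory of switched systems \cite{ZAHV,JungersMason}. For (v)$\Rightarrow$(i) we give in full a slightly shortened form of Bate's argument \cite{BateNote}. The remaining implications are obtained as in \cite{ALM}.

Apart from textbook facts we quote two theorems, both of which are also quoted in \cite{ALM}. One is Pansu's differentiability theorem. The other is Bate's theorem on Euclidean charts, and it enters only in (iii)$\Rightarrow$(iv). No result of \cite{ALM,BateLi,BateNote,BateWeigt} is used.

\section{Preliminaries}

\subsection{Carnot groups}

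A Carnot group is a non-trivial, connected and simply connected Lie group with a stratified Lie algebra $V_1\oplus\dots\oplus V_s$. Its rank is $n_1=\dim V_1$, and $Q=\sum_i i\dim V_i$. We denote the identity by $0$ and the dilations by $\delta_\lambda$. We fix a homogeneous norm $\|\cdot\|$ and the distance $d_\G(g,h)=\|g^{-1}h\|$. Then $\Haus^Q$ is a Haar measure, and $|B(g,r)|=\omega r^Q$ for a constant $\omega>0$. The projection $\pi:\G\to V_1$ is a Lipschitz homomorphism, and every homogeneous homomorphism $\G\to\R$ factors through it.

We need the following classical form of the Chow--Rashevskii theorem.

\begin{lemma}\label{lem:chow}
For every basis $v_1,\dots,v_{n_1}$ of $V_1$ there are $M\in\N$ and $\kappa\geq1$ such that each $g\in\G$ can be written as
\[
g=\exp(t_1v_{j_1})\cdots\exp(t_Mv_{j_M})\qquad\text{with }|t_k|\leq\kappa\|g\|.
\]
\end{lemma}

\begin{proof}
The compact symmetric set $S=\{\exp(tv_j):|t|\leq1,\ 1\leq j\leq n_1\}$ generates $\G$, since the $v_j$ generate its Lie algebra. By Baire's theorem some power $S^k$ has an interior point, so $S^{2k}$ contains a ball $B(0,1/\kappa)$. Take $M=2k$ and dilate.
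\end{proof}

\begin{theorem}[Pansu \cite{Pansu}; see \cite{Magnani} for measurable domains]\label{thm:pansu}
Let $A\subset\G$ be measurable and let $f:A\to\HH$ be a Lipschitz map into a Carnot group. For almost every $g\in A$ there is a homogeneous homomorphism $L:\G\to\HH$ such that
\[
d_\HH(f(h),f(g)L(g^{-1}h))=o(d_\G(g,h))\qquad\text{as }A\ni h\to g.
\]
\end{theorem}

At a density point $g$ of $A$ the map $L$ is unique, because any given ball meets $\delta_{1/r}(g^{-1}A)$ for all small $r$. When the domain group is $\R$, we have $L(t)=\exp(tw)$, where $w$ is horizontal and equals the derivative of $\pi\circ f$. We call $w$ the Pansu derivative.

\subsection{Densities}

Let $\nu$ be a Radon measure on $X$, let $A$ be Borel, and let $0<t<\infty$. Put $\Theta^*(x):=\limsup_{r\to0}r^{-Q}\nu(B(x,r))$. We use the standard density theorems, see \cite[2.10.19]{Federer} or \cite[Section~2.4]{AmbrosioTilli}, in which $C_Q$ depends only on $Q$:
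\begin{itemize}
\item[(D1)] if $\Theta^*\leq t$ on $A$, then $\nu(A)\leq C_Q\,t\,\Haus^Q(A)$;
\item[(D2)] if $\Theta^*\geq t$ on $A$, then $t\,\Haus^Q(A)\leq C_Q\,\nu(A)$;
\item[(D3)] $\nu(B(x,r)\setminus A)=o(r^Q)$ for $\Haus^Q$-almost every $x\in A$.
\end{itemize}

\begin{lemma}\label{lem:density}
Let the Borel set $U$ satisfy \eqref{eq:density}. Then $\mu\llcorner U\ll\Haus^Q$, and every Borel subset of $U$ satisfies \eqref{eq:density}. Moreover, $\mu$-almost all of $U$ is covered by countably many compact sets $K\subset U$, for each of which there are $c,R_0>0$ with
\begin{equation}\label{eq:lower}
\mu(B_U(y,r))\geq cr^Q\qquad\text{for }y\in K\text{ and }0<r\leq R_0.
\end{equation}
On any such $K$ the measures $\mu$ and $\Haus^Q$ are finite and mutually absolutely continuous.
\end{lemma}

\begin{proof}
The first claim follows from (D1), and the second from the first and (D3). For fixed $c$ and $R_0$, the points $y\in U$ satisfying the inequality in \eqref{eq:lower} form a Borel set, since it suffices to test rational radii. Inner regularity thus gives the sets $K$. The last claim follows from the first and (D2).
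\end{proof}

\subsection{Alberti representations}\label{sec:alberti}

A \emph{fragment} is a biLipschitz map $\gamma$ from a non-empty compact subset of $\R$ into $X$. The set $\Gamma(X)$ of fragments carries the Hausdorff distance between graphs.

\begin{definition}[Alberti representation]
Let $U\subset X$ be Borel. An \emph{Alberti representation} of $\mu\llcorner U$ consists of a Borel probability measure $\mathbb P$ on $\Gamma(X)$ and measures $\mu_\gamma\ll\Haus^1\llcorner\operatorname{im}\gamma$ such that, for each Borel $Y\subset U$, the map $\gamma\mapsto\mu_\gamma(Y)$ is Borel and
\[
\mu(Y)=\int\mu_\gamma(Y)\,d\mathbb P(\gamma).
\]
\end{definition}

\begin{definition}[Independent representations]\label{def:independent}
Fix a scalar product on $V_1$. A \emph{cone} is the set of vectors making at most a given acute angle with a given non-zero vector, together with $0$. Cones $C_1,\dots,C_{n_1}\subset V_1$ are \emph{independent} if every choice of $w_j\in C_j\setminus\{0\}$ is a basis.

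Let $\varphi:U\to\G$ be Lipschitz. A representation of $\mu\llcorner U$ is \emph{in the $\varphi$-direction of} a cone $C$ if
\[
(\pi\circ\varphi\circ\gamma)'(s)\in C\setminus\{0\}\qquad\text{for $\mathbb P$-almost every $\gamma$ and $\mu_\gamma$-almost every }\gamma(s)\in U,
\]
the derivative being taken along $\gamma^{-1}(U)$. We say that $n_1$ representations are \emph{$\varphi$-independent} if they are in the $\varphi$-directions of independent cones.
\end{definition}

\begin{theorem}[{Bate \cite[Theorem~6.6]{BateJAMS}}]\label{thm:bate}
Let the metric measure space $(X,d,\mu)$ be an $(\R^n,\R)$-differentiability space, and let $(W,\psi)$ be a chart. Then $\mu$-almost all of $W$ is covered by countably many Borel sets $W_k\subset W$ such that each $\mu\llcorner W_k$ has $n$ $\psi$-independent Alberti representations.
\end{theorem}

In \cite{BateJAMS} the measure is finite. This is no restriction, since neither the hypothesis nor the conclusion changes when $\mu$ is replaced by a finite measure with the same null sets.

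\section{Independent Alberti representations imply David Condition}\label{sec:david}

In this section we prove the following result.

\begin{theorem}\label{thm:david}
Let the Borel set $U$ satisfy \eqref{eq:density}, let $\varphi:U\to\G$ be Lipschitz, and suppose that $\mu\llcorner U$ has $n_1$ $\varphi$-independent Alberti representations. Then $\mu$-almost all of $U$ is covered by countably many compact sets $E\subset U$ of finite $\Haus^Q$-measure, for each of which there is a rational $\beta>0$ such that
\[
|B(\varphi(x),\beta r)\setminus\varphi(B_E(x,r))|=o(r^Q)\qquad\text{for $\mu$-almost every }x\in E.
\]
In particular each $E$ satisfies David Condition with respect to $\varphi$.
\end{theorem}

Lemma~\ref{lem:gauge} constructs the function $N$. Lemmas~\ref{lem:velocity} and~\ref{lem:good} show that, from almost every point of $U$, a step that decreases $N$ can be taken inside $U$. The minimisation is carried out in Section~\ref{sec:minimum}.

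\subsection{Lemmata}

A single horizontal step need not decrease a homogeneous norm: consider the box norm at a vertical point of the Heisenberg group. We therefore measure $g$ by the cost of undoing it in a bounded number of steps, with later steps charged more.

\begin{lemma}[Gauge]\label{lem:gauge}
For every basis $v=(v_1,\dots,v_{n_1})$ of $V_1$ there are a continuous function $N:\G\to[0,\infty)$ and constants $\Lambda\geq1$ and $0<\eta\leq1$ such that:
\begin{itemize}
\item[(a)] $\|g\|\leq N(g)\leq\Lambda\|g\|$ for every $g$;
\item[(b)] for every $g$ there are $j$ and $t$ with $|t|\leq N(g)$ and $N(\exp(-tv_j)g)\leq N(g)/2$;
\item[(c)] if $N(g)\leq\rho$ and $\|h\|\leq\eta\rho$, then $N(hg)\leq N(g)+\rho/8$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $M$ and $\kappa$ from Lemma~\ref{lem:chow}. Choose $a\geq1$ with $\|\exp(tv_j)\|\leq a|t|$ for all $j$ and $t$, and put $\Lambda:=2^Ma\kappa$. Define
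\[
N_0(g):=\Lambda\|g\|,\qquad N_{k+1}(g):=\min_{1\leq j\leq n_1,\ t\in\R}\big(a|t|+2N_k(\exp(-tv_j)g)\big).
\]
Comparison with $t=0$ shows that only $|t|\leq2N_k(g)$ matters. Hence, by induction, the minimum is attained and each $N_k$ is continuous. Also by induction, $N_k\circ\delta_\lambda=\lambda N_k$, and $N_k\geq\|\cdot\|$ by the triangle inequality.

Removing the factors in Lemma~\ref{lem:chow} one at a time from the left, we get
\[
N_M(g)\leq a\sum_{k=1}^M2^{k-1}|t_k|\leq N_0(g).
\]
So the function $N:=\min\{N_0,\dots,N_{M-1}\}$, which satisfies (a), also satisfies
\[
\min_{j,t}\big(a|t|+2N(\exp(-tv_j)g)\big)=\min\{N_1(g),\dots,N_M(g)\}\leq N(g).
\]
This gives (b). By homogeneity it suffices to prove (c) for $\rho=1$, where it follows from the uniform continuity of $(h,g)\mapsto N(hg)$ on $B(0,1)\times B(0,1)$.
\end{proof}

For each basis $v$ we fix such a function $N_v$ and such constants $\Lambda_v,\eta_v$. In the next two lemmas, $U$ and $\varphi$ are as in Theorem~\ref{thm:david} and $K\subset U$ is compact. For $y\in K$, $w\in V_1$ and $t\in\R$, put
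\[
\Delta(y,w,t):=\min_{y'\in B_K(y,|t|)}d_\G\big(\varphi(y'),\varphi(y)\exp(tw)\big).
\]
We call $w$ a \emph{velocity at $y$} if $\Delta(y,w,t)=o(|t|)$ as $t\to0$.

\begin{lemma}\label{lem:velocity}
At $\mu$-almost every $y\in K$ there is a basis of $V_1$ made of velocities.
\end{lemma}

\begin{proof}
Consider one of the representations, with cone $C$. Let $Z$ be the set of points of $K$ that have no velocity in $C\setminus\{0\}$. By independence it suffices to show that $\mu(Z)=0$.

Since $K$ is compact, $\Delta$ is lower semicontinuous. Hence the pairs $(y,w)$ such that $w$ is a velocity at $y$ form a Borel set. Thus $K\setminus Z$ is analytic, and $Z$ is $\mu$-measurable.

Let $\gamma$ be a $\mathbb P$-typical fragment, and let $L>0$ be a Lipschitz constant for it. For $\mu_\gamma$-almost every $y=\gamma(s)\in K$, the time $s$ is a density point of $\gamma^{-1}(K)$, and by Theorem~\ref{thm:pansu} the map $\varphi\circ\gamma$ has a Pansu derivative $w\in C\setminus\{0\}$ at $s$. By density, for small $t$ there is $\tau=t/L+o(|t|)$ with $|\tau|\leq|t|/L$ and $s+\tau\in\gamma^{-1}(K)$. The points $y'=\gamma(s+\tau)$ show that $w/L$ is a velocity at $y$, so $y\notin Z$. Integrating in $\gamma$, we find that every Borel subset of $Z$ is $\mu$-null.
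\end{proof}

\begin{definition}[The sets $E(v,R)$]
Let $v$ be a basis of $V_1$, let $N=N_v$ and let $R>0$. We denote by $E(v,R)$ the set of $y\in K$ such that, for every $g\in\G$ with $N(g)\leq R$, there is $y'\in K$ with
\begin{equation}\label{eq:step}
d(y,y')\leq N(g)\qquad\text{and}\qquad N(\varphi(y')^{-1}\varphi(y)g)\leq\tfrac58N(g).
\end{equation}
\end{definition}

These sets are compact, because $K$ is compact and $N$ is continuous. They increase as $R$ decreases.

\begin{lemma}\label{lem:good}
Countably many of the sets $E(v,R)$ cover $\mu$-almost all of $K$.
\end{lemma}

\begin{proof}
Let $O_v$ be the set of bases $w$ such that $d_\G(\exp(tw_j),\exp(tv_j))<\eta_v/2$ for $t=\pm1$ and all $j$. It is an open neighbourhood of $v$, so countably many of the $O_v$ cover the set of all bases. By Lemma~\ref{lem:velocity} it suffices to show that, if $y$ has a basis of velocities $w\in O_v$, then $y\in E(v,R)$ for some rational $R>0$.

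By homogeneity and the definition of velocity, there is a rational $R>0$ such that
\[
\Delta(y,v_j,t)\leq\Delta(y,w_j,t)+\eta_v|t|/2\leq\eta_v|t|\qquad\text{for all $j$ and }|t|\leq R.
\]
Let $\rho:=N_v(g)\leq R$, and take $j$ and $t$ from Lemma~\ref{lem:gauge}(b). Since $|t|\leq\rho$, there is $y'\in B_K(y,\rho)$ such that $h:=\varphi(y')^{-1}\varphi(y)\exp(tv_j)$ satisfies $\|h\|\leq\eta_v\rho$. By (b) and (c),
\[
N_v(\varphi(y')^{-1}\varphi(y)g)=N_v(h\exp(-tv_j)g)\leq\rho/2+\rho/8.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:david}}\label{sec:minimum}

\begin{proof}
After composing $\varphi$ with a dilation, we may assume that it is $1$-Lipschitz. By Lemmas~\ref{lem:density} and~\ref{lem:good} it suffices to treat $E=E(v,R)\subset K$, where $K$ satisfies \eqref{eq:lower} and $R\leq R_0$. Note that $\Haus^Q(E)<\infty$. We drop the index $v$ from $N,\Lambda,\eta$ and fix a rational $0<\beta\leq1/(10\Lambda)$.

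Let $x\in E$ and $0<r\leq R$, and put $Z:=B(\varphi(x),\beta r)\setminus\varphi(B_E(x,r))$. We shall prove that
\begin{equation}\label{eq:main}
|Z|\leq\frac{5^Q\omega}{c\,\eta^Q}\;\mu\big(B_U(x,r)\setminus E\big).
\end{equation}
This is enough: by (D3), and since $\mu\llcorner U\ll\Haus^Q$, the right-hand side is $o(r^Q)$ for $\mu$-almost every $x\in E$.

\medskip
\noindent\textbf{Step 1. Each $z\in Z$ gives a ball that misses $E$.} Define
\[
F(u):=N(\varphi(u)^{-1}z)+\tfrac1{10}\,d(x,u)\qquad\text{for }u\in U.
\]
Let $y$ minimise $F$ on the compact set $E$, and put $\rho:=N(\varphi(y)^{-1}z)$. Since
\[
F(y)\leq F(x)\leq\Lambda\beta r\leq r/10,
\]
we have $\rho\leq r/10$ and $y\in B_E(x,r)$. As $z\in Z$, it follows that $\varphi(y)\neq z$, so $\rho>0$.

Applying \eqref{eq:step} with $g=\varphi(y)^{-1}z$, we find $y'\in K$ with $d(y,y')\leq\rho$ and $N(\varphi(y')^{-1}z)\leq5\rho/8$. Let $u\in B_U(y',\eta\rho)$. Then $d(y,u)\leq2\rho$, and Lemma~\ref{lem:gauge}(c) with $h=\varphi(u)^{-1}\varphi(y')$ gives
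\[
d_\G(\varphi(u),z)\leq N(\varphi(u)^{-1}z)\leq\tfrac34\rho.
\]
Consequently
\[
F(u)\leq\tfrac34\rho+\tfrac15\rho+\tfrac1{10}\,d(x,y)<F(y)\leq r/10.
\]
Hence $d(x,u)\leq r$, and $u\notin E$ by the minimality of $y$. Writing $\rho_z:=\rho$ and $D_z:=B_U(y',\eta\rho)$, and using \eqref{eq:lower} at $y'$, we have shown that
\begin{equation}\label{eq:hole}
D_z\subset B_U(x,r)\setminus E,\qquad\varphi(D_z)\subset B(z,\rho_z),\qquad\mu(D_z)\geq c\,\eta^Q\rho_z^Q.
\end{equation}

\medskip
\noindent\textbf{Step 2. Covering.} By the $5r$-covering lemma there are countably many $z_k\in Z$ such that the balls $B(z_k,\rho_{z_k})$ are disjoint and the balls $B(z_k,5\rho_{z_k})$ cover $Z$. The sets $D_{z_k}$ are disjoint, because their images are. Thus \eqref{eq:hole} gives
\[
|Z|\leq5^Q\omega\sum_k\rho_{z_k}^Q\leq\frac{5^Q\omega}{c\,\eta^Q}\sum_k\mu(D_{z_k})\leq\frac{5^Q\omega}{c\,\eta^Q}\;\mu\big(B_U(x,r)\setminus E\big),
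\]
which is \eqref{eq:main}.
\end{proof}

\section{Equivalence of the criteria for $\G$-rectifiability}

\subsection{David Condition implies biLipschitz pieces}

The next proposition goes back to \cite{BateLi}, and we follow the proof in \cite{BateNote}. The only notable change is that the Borel section of Federer--Morse \cite{FedererMorse} replaces the coarea inequality and the Lusin--Novikov theorem.

\begin{proposition}\label{prop:pieces}
Let the Borel set $U$ satisfy \eqref{eq:density} and $\Haus^Q(U)<\infty$. Suppose that $U$ satisfies David Condition with respect to a Lipschitz map $\varphi:U\to\G$. Then $\mu$-almost all of $U$ is covered by countably many compact sets on which $\varphi$ is biLipschitz and on which $\mu$ and $\Haus^Q$ are mutually absolutely continuous.
\end{proposition}

\begin{proof}
Let $K\subset U$ be a compact set with $\mu(K)>0$ that satisfies \eqref{eq:lower}. By Lemma~\ref{lem:density} and exhaustion, it suffices to find a compact subset of $K$ of positive $\mu$-measure on which $\varphi$ is biLipschitz.

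\medskip
\noindent\textbf{Step 1. Passing to subsets.} Let $A\subset U$ be compact. By (D3) for the finite measure $\Haus^Q\llcorner U$,
\[
|\varphi(B_U(x,r)\setminus A)|\leq\operatorname{Lip}(\varphi)^Q\,\Haus^Q(B_U(x,r)\setminus A)=o(r^Q)
\]
for $\Haus^Q$-almost every $x\in A$, and hence for $\mu$-almost every $x\in A$. Combine this with David Condition for $\varepsilon=1/4$. For $\mu$-almost every $x\in A$ we obtain rational $\beta,R>0$ such that
\begin{equation}\label{eq:twothirds}
|B(\varphi(x),\beta r)\cap\varphi(B_A(x,r))|\geq\tfrac23\,\omega(\beta r)^Q\qquad\text{for }0<r<R.
\end{equation}
Taking $A=K$, we see in particular that $|\varphi(K)|>0$.

\medskip
\noindent\textbf{Step 2. An injective piece.} Let $q$ be a continuous map from the Cantor set in $[0,1]$ onto $K$. The function $m(z):=\min(\varphi\circ q)^{-1}(z)$ is lower semicontinuous on $\varphi(K)$. Hence
\[
A_0:=\{x\in K:q(m(\varphi(x)))=x\}
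\]
is Borel, and $\varphi$ maps it bijectively onto $\varphi(K)$. Since $\varphi$ is Lipschitz, $\Haus^Q(A_0)>0$, and so $\mu(A_0)>0$ by Lemma~\ref{lem:density}. Fix a compact $A\subset A_0$ with $\mu(A)>0$.

\medskip
\noindent\textbf{Step 3. Comparing volumes.} By Step~1 there are $\beta,R>0$ and a set $S\subset A$, of positive outer $\mu$-measure and diameter less than $R$, such that \eqref{eq:twothirds} holds at every point of $S$. Let $x,y\in S$ be distinct, and put $r:=d(x,y)/3$ and $D:=d_\G(\varphi(x),\varphi(y))$.

The sets measured in \eqref{eq:twothirds} for $x$ and for $y$ are compact, and they are disjoint because $\varphi$ is injective on $A$. Both lie in $B(\varphi(x),\beta r+D)$. Hence $(\beta r+D)^Q\geq\frac43(\beta r)^Q$, that is,
\[
d_\G(\varphi(x),\varphi(y))\geq\tfrac\beta3\big((4/3)^{1/Q}-1\big)\,d(x,y).
\]
This inequality passes to the closure of $S$, which is the required compact set.
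\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
(i)$\Rightarrow$(ii). Up to an $\Haus^Q$-null set, and hence up to a $\mu$-null set, $X_0$ is a countable union of compact sets $U$ that admit biLipschitz embeddings $\varphi:U\to\G$. The finite measure $\nu:=\varphi_\#(\mu\llcorner U)$ is absolutely continuous with respect to Haar measure. By Lebesgue's differentiation theorem, $r^{-Q}\nu(B(g,r))$ has a positive finite limit for $\nu$-almost every $g$. Since $\varphi$ is biLipschitz, $U$ satisfies \eqref{eq:density}.

Given $\HH$ and a Lipschitz map $f:U\to\HH$, apply Theorem~\ref{thm:pansu} and the remark after it to $f\circ\varphi^{-1}$. This shows that $(U,\varphi)$ is a chart of $U$. The sets $U$ do not depend on $\HH$.

\medskip
(ii)$\Rightarrow$(iii) is immediate.

\medskip
(iii)$\Rightarrow$(iv). Let $U$ be a member of the family, let $(W,\varphi)$ be a chart of $U$, and put $\psi:=\pi\circ\varphi$. We claim that $(W,\psi)$ is a chart for real-valued functions.

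Choose homogeneous homomorphisms $\iota:\R\to\HH$ and $p:\HH\to\R$ with $p\circ\iota=\mathrm{id}$, namely a horizontal line and a horizontal coordinate. Both are Lipschitz. Let $f:U\to\R$ be Lipschitz, and let $L$ be the differential of $\iota\circ f$ at $x_0$. Then $p\circ L=\ell\circ\pi$ for a linear map $\ell:V_1\to\R$. Applying $p$ to \eqref{eq:diff} shows that $\ell$ is a differential of $f$ at $x_0$ with respect to $\psi$. If $\ell'$ is another one, then $\iota\circ(\ell-\ell')\circ\pi$ is a differential at $x_0$ of the constant map $0:U\to\HH$. By uniqueness, $\ell=\ell'$ for $\mu$-almost every $x_0\in W$. This proves the claim.

Now $\psi$ extends to the closure $\overline U$, and by continuity \eqref{eq:diff} holds along $U$ if and only if it holds along $\overline U$. Thus the metric measure space $(\overline U,d,\mu\llcorner U)$ is an $(\R^{n_1},\R)$-differentiability space with the charts $(W,\psi)$. Theorem~\ref{thm:bate} gives sets $W_k\subset W$ carrying $n_1$ representations that are $\psi$-independent, which by definition means $\varphi$-independent. By Lemma~\ref{lem:density}, the sets $W_k$ obtained from all $U$ and $W$ form an admissible family.

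\medskip
(iv)$\Rightarrow$(v). Apply Theorem~\ref{thm:david} to each $U_i$. The resulting sets $E$ form an admissible family by Lemma~\ref{lem:density}.

\medskip
(v)$\Rightarrow$(i). Apply Proposition~\ref{prop:pieces} to each $U_i$, and let $X_0$ be the union of the resulting compact sets.
\end{proof}

\begin{remark}[Normalised fragments]
In \cite{ALM} fragments are $2$-biLipschitz, and all increments of $\pi\circ\varphi\circ\gamma$ must lie in $C\setminus\{0\}$. Both requirements may be added to (iv). Indeed, assume (i), let $\varphi:U\to\G$ be a biLipschitz embedding as above, and let $e_1,\dots,e_{n_1}$ be a basis of $V_1$. For each $j$, Fubini's theorem writes Haar measure as an integral of length measures on the lines $t\mapsto g\exp(te_j)$. Hence the fragments $t\mapsto\varphi^{-1}(g\exp(te_j))$ represent $\mu\llcorner U$, and their increments under $\pi\circ\varphi$ are positive multiples of $e_j$.

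These fragments have a positive metric derivative almost everywhere. By Egorov's theorem, $\mu$-almost all of $U$ therefore splits into countably many small compact pieces on which they are $2$-biLipschitz, after a linear change of parameter that depends only on $j$ and on the piece.
\end{remark}

\section{Examples and necessity of the conventions}\label{sec:examples}

We show that none of the three conventions listed after Theorem~\ref{thm:main} can be dropped. This section is not used in the proof.

\begin{remark}[The null set in (i)]
Let $\G=\R$, let $X=\R^2$, and let $\mu$ be length measure on a segment. Items (ii)--(v) hold with the segment as the only member of the family, but $X$ itself is not $1$-rectifiable.
\end{remark}

\begin{remark}[Non-zero derivatives in (iv)]
The condition on increments cannot replace the condition on derivatives in Definition~\ref{def:independent}. Let $\G$ be the first Heisenberg group, so that $Q=4$, and let $e_1,e_2$ be a basis of $V_1$. Take a compact nowhere dense set $P\subset[0,1]$ of positive measure, and let $X=P^4\subset\R^4$ with Lebesgue measure.

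The function $f(t):=\int_0^t\operatorname{dist}(s,P)\,ds$ satisfies $0<f(t)-f(s)\leq(t-s)^2$ for $s<t$ in $P$. On bounded sets, $d_\G$ is at most a multiple of the square root of the Euclidean distance. So $\varphi(x):=\exp(f(x_1)e_1+f(x_2)e_2)$ is Lipschitz on $X$. The first two coordinate directions give representations whose increments under $\pi\circ\varphi$ are positive multiples of $e_1$ and $e_2$. However, $X$ is not biLipschitz $\G$-rectifiable. Otherwise Theorem~\ref{thm:pansu}, at a density point, would give an injective homomorphism $\G\to\R^4$.
\end{remark}

\begin{remark}[Finite measure in (v)]
Let $\G=\R$, and let $P\subset\R^2$ be the four-corner Cantor set. For each square of generation $k$, take the horizontal segment of length $3\cdot4^{-k}$ with the same centre. Let $X$ be the compact set formed by $P$ and all these segments. Let $\mu$ be $\Haus^1\llcorner P$ plus the length measures of the segments, with positive summable weights. Then $\mu$ and $\Haus^1$ are mutually absolutely continuous on $X$, and $U=X$ satisfies \eqref{eq:density} by (D3).

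Let $\varphi$ be the first coordinate. If $x\in P$ and $3\cdot4^{-k}\leq r<12\cdot4^{-k}$, then $B(x,r)$ contains a segment of generation $k$ whose image contains $B(\varphi(x),r/12)$. David Condition also holds trivially at interior points of the segments, so $X$ satisfies it. However, $P$ is purely unrectifiable and $\mu(P)>0$.
\end{remark}

\end{document}
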